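\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Gauge Drag and the Combination Rule\\ for the Hall Effect in a Doped Mott Insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A combination rule for the dc Hall coefficient of the holon--spinon gauge model is derived. For a translation invariant system it holds to all orders in the gauge fluctuations. It contains a drag term, absent from the accepted rule, which is of leading order for a large number $N$ of species. At large $N$ the rule is extended to lattice spinons and to holons which also lose momentum to the lattice. At a point of holon charge symmetry the Hall coefficient is $-R_f[2\eta+(1-2\eta)\chi/\chi_f]$. Here $R_f$ and $\chi_f$ are the spinon Hall coefficient and diamagnetic susceptibility, $\chi$ is the physical susceptibility, and $\eta$ is, for isotropic holons, the share of their resistivity due to the gauge field. Thus when gauge scattering dominates, the Hall coefficient does not follow $\chi$. Proportionality to $\chi$ is recovered at frequencies far above the holon relaxation rate.
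\end{abstract}

\maketitle

The Hall coefficient of optimally doped cuprates falls roughly as $1/T$ over the range of temperature in which the resistivity is linear \cite{hall}. A single band with one relaxation time gives a constant instead, and the discrepancy has been read as a sign that spin and charge move separately \cite{pwa}. The gauge theory of the uniform resonating valence bond state makes this idea quantitative. Holons ($b$) and spinons ($f$) are tied together by an internal gauge field, and the measured coefficients follow from theirs by combination rules. The resistivities add \cite{il}, and the Hall coefficient is \cite{nl,ik}
\begin{equation}
R_H=wR_b-(1-w)R_f,\qquad w=\frac{\chi_f}{\chi_f+\chi_b}.
\label{eq:old}
\end{equation}
Here $R_{b,f}$ are Hall coefficients and $\chi_{b,f}$ are diamagnetic susceptibilities. We take $R_f>0$ for a particle-like spinon Fermi surface.

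Schofield and Wheatley \cite{sw} obtained Eq.~(\ref{eq:old}) from the cubic terms in the gauge action, together with a one-loop correction $(R_b+R_f)\Lambda/(\chi_f+\chi_b)$. They observed that $R_b$ vanishes if the holons have charge conjugation symmetry. This leaves $R_H\simeq-R_f\chi/\chi_f$, where $\chi^{-1}=\chi_b^{-1}+\chi_f^{-1}$, so that $\chi\propto1/T$ would explain the measurements. Equation~(\ref{eq:old}) has remained the standard rule for this model \cite{lnw,later}. It assumes, however, that the field needed to drive one species is independent of the current carried by the other. Yet the holon resistivity is attributed to gauge fluctuations, and these pass the holon momentum to the spinons.

In this paper we include this drag. In a translation invariant system it is fixed by momentum conservation and Onsager symmetry, which give the exact rule Eq.~(\ref{eq:hall}). On a lattice it is fixed, at large $N$, by the drift of the internal flux with the spinon current, which gives Eq.~(\ref{eq:lattice}). Both rules change the prediction at charge symmetry at leading order.

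Frictional drag is itself a familiar effect \cite{drag}. The closest earlier work concerns double-layer graphene, where experiments and two-fluid Drude models show a Hall drag when one layer is neutral \cite{titov,song}. The mechanism found below is of the same kind. The new elements are an exact form which needs no two-fluid approximation, its combination with the counterflow and unequal magnetic fields imposed by the constraint, and its evaluation for gauge scattering.

We work in two dimensions with $\hbar=k_B=e=1$. Both species have unit gauge charge, they interact with each other only through the gauge field, and the physical fields $E,B$ couple to the holons. The gauge field has no action of its own. It makes the total density uniform and the total current zero. The holon dispersion and self-interaction are arbitrary. If holons of both signs are present, $n_b$ denotes their net charge density. We consider a uniform normal state with the symmetry of the square, invariant under time reversal at $B=0$, whose isothermal dc response exists.

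Vectors are written as complex numbers, $j=j_x+ij_y$, so that the Lorentz force ${\bf j}\times{\bf B}$ is $-iBj$. A response tensor is then a complex number, marked by a hat. By reflection symmetry its real part is even and its imaginary part odd in the magnetic fields. In a weak field the physical resistivity is $\hat\rho=\rho+iR_HB$.

The first step is to separate the uniform internal fields $E_f,B_f$ from the fluctuations $\delta E,\delta B$ with nonzero wavevector. The holons feel the uniform fields $E_b=E+E_f$ and $B_b=B+B_f$. We integrate over the fluctuations exactly, holding the uniform fields fixed. This imposes the constraint at every nonzero wavevector, but leaves the average currents $j_b,j_f$ free. The action of the uniform fields is proportional to the area of the sample, so for them the saddle point is exact in the thermodynamic limit.

As in Eq.~(\ref{eq:old}), the total internal flux is allowed to equilibrate. In weak fields the free energy density is $\frac12\sum\chi_{ij}B_iB_j$, with $i,j\in\{b,f\}$. Minimizing at fixed $B_b-B_f=B$ gives
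\begin{equation}
B_b=wB,\qquad B_f=-(1-w)B,\qquad
w=\frac{\chi_{ff}+\chi_{bf}}{\chi_{bb}+2\chi_{bf}+\chi_{ff}} .
\label{eq:w}
\end{equation}
At these fields we define the exact resistivity matrix by $E_i=\sum_j\hat\rho_{ij}j_j$. Onsager's relation exchanges $i$ and $j$, transposes the spatial indices and reverses the magnetic fields. Each of the last two operations is a complex conjugation, so $\hat\rho_{bf}=\hat\rho_{fb}$. The remaining saddle point condition is $j_b=-j_f=J$. Since $E=E_b-E_f$,
\begin{equation}
\hat\rho=\hat\rho_{bb}+\hat\rho_{ff}-2\hat\rho_{bf}.
\label{eq:matrix}
\end{equation}
Dropping $\hat\rho_{bf}$ and using the free-particle form of the diagonal terms returns Eq.~(\ref{eq:old}). The correction of Ref.~\cite{sw} is a shift of $w$ by $\Lambda/(\chi_f+\chi_b)$, and all such shifts are contained in Eq.~(\ref{eq:w}).

We now determine $\hat\rho_{bf}$ and $\hat\rho_{ff}$ when the holons lose no momentum to the lattice. The spinons may feel a Drude friction force $-n_f\rho_fj_f$ per unit area \cite{friction}. The continuum Lagrangian of Ref.~\cite{sw} is the case $\rho_f=0$. The fluctuating fields act on the two species together with a force
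\[
\int d^2x\,\bigl[n_{\rm tot}(x)\,\delta E(x)-i\,\delta B(x)\,j_{\rm tot}(x)\bigr].
\]
This vanishes identically, because $n_{\rm tot}$ and $j_{\rm tot}$ are uniform while $\delta E$ and $\delta B$ have no uniform part. The total momentum is therefore stationary when
\begin{equation}
n_bE_b+n_fE_f-i(B_bj_b+B_fj_f)=n_f\rho_fj_f .
\label{eq:balance}
\end{equation}
This holds for arbitrary $j_b$ and $j_f$. Write $R_f=1/n_f$ and $\hat\rho_b\equiv\hat\rho_{bb}$. Equating coefficients and using $\hat\rho_{fb}=\hat\rho_{bf}$, we find
\begin{equation}
\hat\rho_{bf}=R_f(iB_b-n_b\hat\rho_b),\qquad
\hat\rho_{ff}=\rho_f+iR_fB_f-n_bR_f\hat\rho_{bf}.
\label{eq:cross}
\end{equation}
Substitution in Eq.~(\ref{eq:matrix}) gives
\begin{equation}
\hat\rho=\rho_f+iR_fB_f+(1+n_bR_f)^2\hat\rho_b-iR_f(2+n_bR_f)B_b .
\label{eq:tensor}
\end{equation}
No expansion in the gauge coupling has been made. Equation~(\ref{eq:tensor}) also holds in strong fields, with $B_b$ and $B_f$ taken from the full free energy.

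The only transport coefficient left undetermined is $\hat\rho_b$. It is the resistivity of holons in the fluctuating gauge field with the spinon current held at zero, which is the quantity that calculations of holon transport set out to find. In a weak field we write $\hat\rho_b=\rho_b+iR_bB_b$, evaluated at the fields of Eq.~(\ref{eq:w}). Then $\rho=\rho_f+(1+n_bR_f)^2\rho_b$, and
\begin{equation}
R_H=wR_b-(1-w)R_f-wR_f\,(2+n_bR_f)(1-n_bR_b).
\label{eq:hall}
\end{equation}

Two limits serve as checks. When the holons condense, $\hat\rho_b$ and $B_b$ vanish and Eq.~(\ref{eq:tensor}) gives the Fermi liquid result $\hat\rho=\rho_f-iR_fB$. When they form a Drude gas, $R_b=1/n_b$ and the last term of Eq.~(\ref{eq:hall}) disappears. Drag then only multiplies $\rho_b$ by $(1-\delta)^{-2}$ at doping $\delta=n_b=1-n_f$, as elementary two-fluid friction requires. This explains the success of Eq.~(\ref{eq:old}) for dilute holons. For any other value of $R_b$ the drag term is present, and it carries no small factor of the gauge coupling.

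At a point of charge symmetry $n_b=0$, and we need only $R_b$. Conjugation of the holons is not a symmetry of the full model, since it must be accompanied by a reversal of the gauge field felt by the spinons. Hence $R_b$ need not vanish identically. We show that it vanishes at leading order when there are $N\gg1$ species of each particle.

The gauge propagator is then of order $1/N$, and we take all holon collision rates to be of this order. At $T>0$ the leading dc response is given by the linearized Boltzmann equation with golden rule rates \cite{kinetic},
\begin{equation}
(C+B_bL_b+B_fL_f)\,\psi={\bf E}_b\cdot{\bf v}_b+{\bf E}_f\cdot{\bf v}_f .
\label{eq:boltz}
\end{equation}
Here $\psi$ lists the deviations from equilibrium of all holon and spinon states, ${\bf v}_i$ lists the currents they carry, and $L_i$ describes the Lorentz force. The collision operator $C$ includes drag.

Let $K$ conjugate the holon states and leave the spinon states alone. Each collision amplitude changes at most by a sign under $K$, so $K$ commutes with $C$. Both ${\bf v}_b$ and $L_b$ are odd under $K$, while ${\bf v}_f$ is even. An even $\psi$ carries no holon current. An odd $\psi$ has no spinon component, so it carries no spinon current and is annihilated by $L_f$.

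Now fix $E_b$ and impose $j_f=0$. Without magnetic fields the solution is $E_f=0$ and $\psi_0=C^{-1}{\bf E}_b\cdot{\bf v}_b$, which is odd. At first order in the magnetic fields the sources are $-B_bL_b\psi_0$ and the correction to ${\bf E}_f\cdot{\bf v}_f$. Both are even, so the holon current is unchanged and $R_b=0$.

At the same order $\chi_{bf}$ is negligible and $1-w=\chi/\chi_f$. Equation~(\ref{eq:hall}) becomes
\begin{equation}
R_H=-R_f(1+w)=-R_f\left(2-\frac{\chi}{\chi_f}\right).
\label{eq:sym}
\end{equation}
The one-loop shift of $w$ and the corrections to $R_b$ are of higher order in $1/N$. For $\chi_b\ll\chi_f$, where Eq.~(\ref{eq:old}) predicts a vanishing Hall coefficient, the true value is twice the Fermi liquid one.

The difference $-2wR_f$ consists of two equal parts. The spinon backflow sweeps the neutral holon fluid along, and $B_b$ deflects its positive and negative members in opposite directions. Conversely, the Lorentz force on the holon current is handed to the spinons, where an internal electric field must balance it. Both parts involve $B_b$, so neither is reduced by the screening of $B_f$.

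A lattice invalidates Eq.~(\ref{eq:balance}), but at large $N$ the drag can still be found. We allow any spinon Fermi surface and any additional scattering of the holons. As in Ref.~\cite{sw}, the relevant gauge wavelengths are taken to exceed the spinon mean free path. We also take the flux to be quasistatic: its relaxation rate $\rho_f\chi_tq^2$, with $\chi_t=\chi_f+\chi_b$, is much less than $T$ at typical holon momenta $q$.

Longitudinal fluctuations can then be dropped. Nyquist noise gives the scalar potential a variance of order $\rho_fT^2/q^2$ at frequencies below $T$. The coupling of a holon of speed $v$ to the vector potential has variance $v^2T/\chi_tq^2$. Since $qv\gtrsim T$, the ratio is at most of order $\rho_f\chi_tq^2/T$.

On these scales the spinon transport current obeys the local law
\begin{equation}
E_f+\delta E=\bigl[\rho_f+iR_f(B_f+\delta B)\bigr](j_f+\delta j)+\xi ,
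\label{eq:ohm}
\end{equation}
where $\xi$ is the Nyquist noise. Now $R_f$ is the actual Hall coefficient of the spinon band, and may have either sign. The fluctuating part of Eq.~(\ref{eq:ohm}) is
\[
\delta E-iR_fj_f\,\delta B=\rho_f\,\delta j+\xi .
\]
We have dropped two terms. The product $\delta B\,\delta j$ is of higher order in $1/N$. The term $iR_fB_f\delta j$ changes the holon collision rate by a relative amount at most of order the spinon Hall angle, which is $O(N^0)$, whereas the holon cyclotron angle is $O(N)$.

The left side is the electric field in a frame moving with velocity $u=R_fj_f$. The spinons thus act on the gauge field as an equilibrium bath at rest in that frame. This is the Hall drift of flux known from electron magnetohydrodynamics \cite{emhd}.

The average of Eq.~(\ref{eq:ohm}) contains $F=-i\langle\delta B\,\delta j\rangle$, the Lorentz force of the fluctuations on the spinons. (Their magnetization current adds only a total derivative to this force.) By the constraint, $F$ is also the rate at which the holons give momentum to the gauge field. With $\hat\rho_f=\rho_f+iR_fB_f$ we have
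\begin{equation}
u=R_fj_f,\qquad E_f=\hat\rho_fj_f-R_fF .
\label{eq:spinon}
\end{equation}
For parabolic spinons with Drude friction these relations need no restriction on wavelength, since $u$ is then simply their drift velocity.

The holons, in contact with the moving bath, dissipate a power ${\bf E}_b\cdot{\bf j}_b-{\bf F}\cdot{\bf u}$. Their most general linear response consistent with Onsager's relation is therefore
\begin{equation}
E_b=\hat\rho_bj_b-\hat\theta u,\qquad F=\hat\theta j_b-\hat\Gamma u ,
\label{eq:holon}
\end{equation}
with coefficients that depend on $B_b$. Setting $j_b=-j_f=J$ and $u=-R_fJ$ in Eqs.~(\ref{eq:spinon}) and (\ref{eq:holon}) gives the lattice rule
\begin{equation}
\hat\rho=\hat\rho_b+\hat\rho_f+2R_f\hat\theta+R_f^2\hat\Gamma .
\label{eq:lattice}
\end{equation}
If the holons lose momentum only to the gauge field, then $F=n_bE_b-iB_bj_b$. Hence $\hat\theta=n_b\hat\rho_b-iB_b$ and $\hat\Gamma=n_b\hat\theta$, and Eq.~(\ref{eq:lattice}) reduces to Eq.~(\ref{eq:tensor}). Equations~(\ref{eq:hall}) and (\ref{eq:sym}) thus extend to an arbitrary spinon band.

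At charge symmetry, conjugation reverses $j_b$, $E_b$ and $B_b$ but not $u$ or $F$. It follows that $\hat\rho_b$ and $\hat\Gamma$ are even in $B_b$, and so real, while $\hat\theta$ is odd, and so imaginary. We write $\hat\theta=-i\eta B_b$. By Eq.~(\ref{eq:holon}), $\eta$ is the fraction of the Lorentz force on the holon current that reaches the gauge field. The Hall coefficient is
\begin{equation}
R_H=-R_f(1-w+2\eta w)
=-R_f\left[2\eta+(1-2\eta)\frac{\chi}{\chi_f}\right].
\label{eq:eta}
\end{equation}
Proportionality to $\chi$ requires $2\eta\ll\chi/\chi_f$. For $\eta>1/2$ the dependence on $\chi$ has the opposite sign.

The coefficients in Eq.~(\ref{eq:holon}) can be found in closed form for holons with any isotropic dispersion $\epsilon(k)$. Let there be charges $s=\pm1$ with densities $n_\pm$, and put $n_b=n_+-n_-$ and $n_t=n_++n_-$. This model runs from the dilute gas, $n_-=0$, to charge symmetry, $n_-=n_+$. We take the holons dilute enough that their mutual collisions, and their contributions to the damping and $q$ dependence of the flux spectrum, can be neglected. In particular $\chi_b\ll\chi_f$.

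In the moving frame the flux is then a static white noise, $\langle|\delta B_q|^2\rangle=T/\chi_t$. Scattering through an angle $\phi$ transfers a momentum $q=2k\sin(\phi/2)$, and the golden rule gives the transport rate \cite{nl}
\begin{equation}
\frac1{\tau_g}=\frac{k}{2\pi v}\int_0^{2\pi}\!d\phi\;
v^2\cos^2\frac\phi2\;\frac{T}{\chi_tq^2}\,(1-\cos\phi)
=\frac{Tv}{4\chi_tk}.
\label{eq:rate}
\end{equation}
The corresponding mobility $\mu_g=\tau_gv/k=4\chi_t/T$ is independent of energy. Other elastic, isotropic scattering, taken to be the same for both charges, is described by a mobility $\mu_0$. The total mobility is given by $\mu^{-1}=\mu_g^{-1}+\mu_0^{-1}$.

Write the distribution functions as $f_s(\epsilon-{\bf k}\cdot{\bf V}_s)$. Scattering from the moving flux conserves $\epsilon-{\bf k}\cdot{\bf u}$, and so relaxes $V_s$ towards $u$. At each energy the linearized Boltzmann equation reduces to
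\begin{equation}
s(E_b-iB_bV_s)=\frac{V_s-u}{\mu_g}+\frac{V_s}{\mu_0},
\qquad\text{so}\qquad
V_s=\mu\,\frac{sE_b+u/\mu_g}{1+is\mu B_b}.
\label{eq:drift}
\end{equation}
The current and force are $j_b=\sum_ssn_s\langle V_s\rangle$ and $F=\sum_sn_s\langle V_s-u\rangle/\mu_g$. The average is over ${\bf k}$, with weight proportional to $-kv\,\partial f_s/\partial\epsilon$.

Suppose first that $\mu_0$ is independent of energy, and put $\eta=\mu/\mu_g$. To first order in $B_b$,
\begin{align*}
j_b&=\mu(n_t-i\mu B_bn_b)E_b+\eta(n_b-i\mu B_bn_t)u,\\
F&=\eta(n_b-i\mu B_bn_t)E_b-(\eta/\mu)\bigl[(1-\eta)n_t+i\eta\mu B_bn_b\bigr]u .
\end{align*}
Solving for $E_b$ and comparing with Eq.~(\ref{eq:holon}) gives $\rho_b=1/\mu n_t$, $R_b=n_b/n_t^2$, and
\[
\hat\theta=\eta\bigl[n_b\rho_b-i(1-n_bR_b)B_b\bigr],\qquad
\hat\Gamma=\eta(1-\eta)n_t^2\rho_b+\eta n_b\hat\theta .
\]
Equation~(\ref{eq:lattice}) then yields
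\begin{align}
\rho&=\rho_f+\rho_b\bigl[(1+\eta n_bR_f)^2+\eta(1-\eta)n_t^2R_f^2\bigr],\nonumber\\
R_H&=wR_b-(1-w)R_f-\eta wR_f\,(2+\eta n_bR_f)(1-n_bR_b).
\label{eq:closed}
\end{align}
This agrees with Eq.~(\ref{eq:old}) at $n_-=0$, with Eq.~(\ref{eq:eta}) at $n_b=0$, and with the exact rule Eq.~(\ref{eq:hall}) at $\eta=1$.

At charge symmetry we can allow $\mu_0$ any energy dependence. Equation~(\ref{eq:drift}) gives $j_b=n_t[\langle\mu\rangle E_b-iB_bu\langle\mu^2\rangle/\mu_g]$, so that
\begin{equation}
\eta=\frac{\langle\mu^2\rangle}{\mu_g\langle\mu\rangle}
\;\ge\;\frac{\langle\mu\rangle}{\mu_g}=\frac{T}{4\chi_tn_t\rho_b}.
\label{eq:share}
\end{equation}
At $u=B_b=0$ the total Joule heat is $n_t\langle\mu\rangle|E_b|^2$, of which $n_t\langle\mu^2\rangle|E_b|^2/\mu_g$ is produced by the flux. Thus $\eta$ is precisely the share of the holon resistivity due to the gauge field.

Nondegenerate holons of mass $m_b$ satisfy both hypotheses of Ref.~\cite{sw}. They are charge symmetric at $n_+=n_-$, and $\chi_b=T_0/24\pi m_bT$ with $T_0=2\pi n_t/m_b$. Writing $\langle\mu\rangle=\tau/m_b$, the ratio of the drag term to the susceptibility term in Eq.~(\ref{eq:eta}) obeys
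\begin{equation}
\frac{2\eta w}{1-w}\;\ge\;12\pi w\,(T\tau)\,\frac{T}{T_0}.
\label{eq:ratio}
\end{equation}
The bound is independent of $N$, because $\tau$ and $T_0$ both scale as $N$. For $w\simeq1$ it is also independent of the strength of the gauge fluctuations. If it is applied to a single pair of species, $T_0$ is of the order of the degeneracy temperature. Drag then dominates throughout the regime $T>T_0$, $T\tau>1$, even if most of the resistivity has another origin.

The same solution shows why a loop expansion misses the effect. For parabolic holons with constant $\tau$, fields varying as $e^{pt}$ add an inertial term $m_bpV_s$ to the right side of the first equation in (\ref{eq:drift}). This replaces $\eta$ by $\eta/(1+p\tau)$. At frequencies below $T$ and below the spinon relaxation rate, the Hall coefficient at charge symmetry is therefore
\begin{equation}
R_H(\omega)=-R_f\left[\frac{\chi}{\chi_f}+\frac{2\eta w}{1-i\omega\tau}\right],
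\label{eq:ac}
\end{equation}
where $i$ now refers to the phase in time. At fixed $\omega$ the second term is of relative order $1/N$, and the law $R_H\propto\chi$ is recovered. However, the coefficient of $1/N$ diverges as $1/\omega$, so the limits $N\to\infty$ and $\omega\to0$ do not commute. An expansion in which the vertices are regular in the external frequency does not contain this term.

For YBa$_2$Cu$_3$O$_{6.92}$, Ref.~\cite{sw} estimates $\chi/\chi_f\sim100\,{\rm K}/T$. On this estimate Eq.~(\ref{eq:old}) makes $|R_H|$ fall by a factor of 3 between 100 K and 300 K. Equation~(\ref{eq:sym}) makes it rise by a factor of $5/3$, contrary to the observed trend. Within the present theory, charge symmetry cannot supply the $1/T$ Hall coefficient while gauge scattering supplies the linear resistivity. We caution that we have not calculated $\eta$ for hard core bosons on a half filled lattice, where it depends on Umklapp rates. If those processes were strong enough to make $2\eta\ll\chi/\chi_f$, the earlier law would survive. Our results also refer to wide, isothermal samples. In narrow ones the transverse flow of neutral excitations is blocked, which is known to alter the drag in graphene \cite{titov,song}.

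In summary, the Hall combination rule of the gauge model contains a drag term. For translation invariant holons and Drude spinons it is given exactly by Eq.~(\ref{eq:hall}). At leading order in $1/N$ it is given on a lattice by Eq.~(\ref{eq:lattice}), and in closed form for isotropic holons by Eq.~(\ref{eq:closed}). The term vanishes for a Drude gas of holons but not at charge symmetry. There, if the holons relax through the gauge field, the dc Hall coefficient lies between one and two times its Fermi liquid value, and it crosses over to the susceptibility law only at high frequency.

\end{document}
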